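\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\gbar}{\bar g}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\begin{document}
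\title[Sectoriality and flows under curvature bounds]{Sectoriality and wellposedness of nonlinear flows\\ on manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that elliptic systems with H\"older coefficients generate analytic semigroups on the H\"older spaces of a complete Riemannian manifold under hypotheses on the curvature alone. No lower bound for the injectivity radius is needed. On manifolds with bounded curvature and positive injectivity radius, our hypotheses are necessary as well as sufficient. As an application we extend the existence theorem of Shi and the uniqueness theorem of Chen and Zhu from the Ricci flow to curvature flows of every even order $m$, including the ambient obstruction flow. A complete metric with $|\Rm|\le K$ has a unique complete evolution with bounded curvature, and this exists for a time at least $cK^{-m/2}$.
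\end{abstract}

\maketitle

\section{Introduction}

A nonlinear parabolic equation on a noncompact manifold becomes tractable once its linearization is known to generate an analytic semigroup on H\"older spaces. Generation amounts to a resolvent estimate, called \emph{sectoriality}. Bahuaud, Guenther, Isenberg and Mazzeo \cite[Theorem 1]{BGIM} proved that a uniformly strongly elliptic operator of order $m$ is sectorial on the little H\"older space of order $k+\alpha$ under two geometric hypotheses. The injectivity radius must be positive, and the metric must be bounded in normal coordinates in $C^{\ell,\alpha'}$, with $\ell\ge m+k$ and $\alpha'>\alpha$. The same bounds are imposed on the coefficients of the operator. Shao and Simonett \cite{SS} and Amann \cite{Amann} allow rougher coefficients, but work on uniformly regular manifolds. In the absence of a boundary, these are the manifolds with positive injectivity radius on which every derivative of the curvature is bounded \cite{DSS}.

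These results exclude cusps, and their constants are not uniform along collapsing families of closed manifolds. Our first goal is to remove the hypothesis on the injectivity radius and to find out how much control of the curvature is really needed. Our second goal is to bring the short-time theory of higher order curvature flows to the generality known for the Ricci flow.

Let $(M^n,g)$ be complete and connected. Let $E$ be a Hermitian vector bundle with a metric connection $\nabla$ of curvature $R^E$, and put $\Delta=\nabla^*\nabla$. Fix an even integer $m\ge2$ and a number $s=k+\alpha$, where $k\ge0$ is an integer and $0<\alpha<1$. We write $C^s$ for the H\"older space defined by covariant derivatives and parallel transport, and $h^s$ for the little H\"older space; see \S\ref{sec:spaces}. We consider operators
\begin{equation}\label{eq:L}
L=\sum_{j=0}^m a_j\nabla^j,\qquad a_j\in C^s\bigl(\mathrm{Hom}(T^*M^{\otimes j}\otimes E,E)\bigr),
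\end{equation}
with principal symbol $\sigma(x,\xi)=i^ma_m(\xi^{\otimes m}\otimes\,\cdot\,)$. For $0<\theta<\pi$ let $\Sigma_\theta=\{0\}\cup\{\lambda\in\CC:|\arg\lambda|\ge\theta\}$.
\begin{itemize}
\item $L$ is \emph{$\theta$-elliptic} if there is $c>0$ such that, for every unit covector $\xi$, the eigenvalues of $\sigma(x,\xi)$ have distance at least $c$ from $\Sigma_\theta$.
\item $L$ is \emph{sectorial of angle $\theta$ on $C^s$} if there are $\lambda_0,C>0$ such that, for $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0$, the map $\lambda-L:C^{s+m}\to C^s$ is bijective and $\|(\lambda-L)^{-1}\|_{\calL(C^s)}\le C/|\lambda|$.
\end{itemize}
As in \cite{BGIM}, the domain is part of the assertion. Our geometric hypothesis is
\begin{equation}\tag{H}\label{H}
\Rm\text{ is bounded},\qquad R^E\in C^{s+m-2},\qquad\text{and}\qquad\Rm\in C^{s+m-3}\ \text{ if }k+m\ge3.
\end{equation}
For tensor bundles, \eqref{H} follows from $\Rm\in C^{s+m-2}$, and for $E=TM$ it is equivalent to this. For scalar operators of second order acting on $C^\alpha$, it says only that the curvature is bounded.

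\begin{maintheorem}\label{thm:A}
Let $(M,g)$ be complete and assume \eqref{H}. An operator \eqref{eq:L} is sectorial of angle $\theta$ on $C^s$ if and only if it is $\theta$-elliptic. The constants $\lambda_0$ and $C$ depend only on $n,m,s,\theta,c$, the rank of $E$, and bounds for the norms in \eqref{eq:L} and \eqref{H}.

If moreover the H\"older conditions in \eqref{eq:L} and \eqref{H} hold in the little H\"older spaces, then a $\theta$-elliptic $L$ is sectorial of angle $\theta$ on $h^s$, with dense domain $h^{s+m}$.
\end{maintheorem}

This contains \cite[Theorem 1]{BGIM}, as explained in \S\ref{sec:admiss}. Besides dispensing with the injectivity radius, it asks for $m$ fewer derivatives of the coefficients and loses nothing in the H\"older exponent. The next result shows that \eqref{H} cannot be weakened. Each single operator detects it.

\begin{maintheorem}\label{thm:B}
Let $(M,g)$ be complete with positive injectivity radius, and let $\Rm$ and $R^E$ be bounded. An operator \eqref{eq:L} is sectorial of angle $\theta$ on each of $C^\alpha,C^{1+\alpha},\dots,C^{k+\alpha}$ if and only if it is $\theta$-elliptic and \eqref{H} holds.
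\end{maintheorem}

The injectivity radius is needed for this converse: on a cusp, \eqref{H} is sufficient but not always necessary (Proposition \ref{prop:cusp}).

The proof of Theorem \ref{thm:A} rests on a blowup argument, in the manner of Simon's proof of the Schauder estimates \cite{Simon}. It is carried out after pulling back by the exponential map. This way of circumventing collapse is classical; compare \cite{CY,PWY}. Normal coordinates lose derivatives, so we never write the equation in them. We blow up the \emph{tensor} $\nabla^{k+m}u$ instead, and this requires only bounded curvature. The rest of \eqref{H} serves to control the nonsymmetric part of this tensor, which is why the hypothesis is sharp. Invertibility then follows by deforming $L$ to a power of $\Delta$, and no parametrix is needed. For $L^p$ estimates of second order without an injectivity radius bound, see \cite{CCT}.

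We turn to flows. Let $n\ge2$ and $m=2q$, and let $S$ be the scalar curvature. The symbol $\calQ_w$ stands for a universal linear combination of contractions of products $\nabla^{j_1}\Rm\otimes\dots\otimes\nabla^{j_r}\Rm$ and copies of $g$, with $r\ge2$ and $\sum(j_i+2)=w$. Consider
\begin{equation}\label{eq:flow}
\del_tg=\calF(g):=-2\Delta^{q-1}\Ric-2\kappa_1(\Delta^{q-1}S)g+\kappa_2\nabla^2\Delta^{q-2}S+\calQ_m,\qquad1+2(n-1)\kappa_1>0,
\end{equation}
where $\calQ_m$ is a symmetric $2$-tensor, and $\kappa_2=0$ if $q=1$. Up to a constant rescaling of time, this class contains the Ricci flow, the gradient flow of $\int|\Rm|^2$, and the ambient obstruction flow in every even dimension $n\ge4$.

\begin{maintheorem}\label{thm:C}
There are positive constants $c,C_0,C_1,\dots$, depending only on $n$ and $\calF$, with the following property. If $(M^n,g_0)$ is smooth and complete with $|\Rm|\le K$, then \eqref{eq:flow} has a smooth solution on $M\times[0,cK^{-m/2}]$ with $g(0)=g_0$, and
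\begin{equation}\label{eq:shi}
\tfrac12g_0\le g(t)\le2g_0,\qquad|\nabla^j\Rm|\le C_jK\,t^{-j/m}\quad(j\ge0).
\end{equation}
Two smooth solutions on $M\times[0,T]$ with the same initial metric coincide, provided they are complete at each time and have bounded curvature on $M\times[0,T]$.
\end{maintheorem}

For the Ricci flow this is due to Shi \cite{Shi} and Chen and Zhu \cite{CZ}, and we use Shi's theorem in the proof. For higher order flows on closed manifolds, existence and uniqueness were proved by Bahuaud and Helliwell \cite{BH1,BH2}; see also \cite{Bour,Kot}. Streets \cite{Streets} and Lopez \cite{Lopez} estimated the derivatives of the curvature, assuming that the curvature stays bounded. On noncompact manifolds, \cite[Theorem 3]{BGIM} treats the obstruction flow for metrics with positive injectivity radius and bounded geometry of order $2n+\alpha'$. To our knowledge, for $m\ge4$ the lower bound for the existence time in terms of $K$ alone is new even on closed manifolds. Its form is dictated by scaling.

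Section \ref{sec:background} collects background material. Theorem \ref{thm:A} is proved in \S\ref{sec:proofA}, Theorem \ref{thm:B} in \S\ref{sec:proofB}, and Theorem \ref{thm:C} in \S\ref{sec:flows}.

\section{Background}\label{sec:background}

\subsection{Sectoriality}
The map $L:C^{s+m}\to C^s$ is bounded. If $L$ is sectorial, the open mapping theorem, applied at one value of $\lambda$, therefore improves the resolvent estimate to
\begin{equation}\label{eq:res}
|\lambda|\,\|u\|_s+\|u\|_{s+m}\le C\|(\lambda-L)u\|_s,\qquad\lambda\in\Sigma_\theta,\ |\lambda|\ge\lambda_0.
\end{equation}
If $\theta<\pi/2$, then $-L$ generates an analytic semigroup, with $\|L^je^{-tL}\|_{\calL(C^s)}\le C_jt^{-j}$ for $0<t\le1$. This does not require the domain to be dense \cite[Chapter 2]{Lunardi}. When the domain is dense, the semigroup is strongly continuous.

\subsection{Function spaces}\label{sec:spaces}
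All bundles $T^*M^{\otimes j}\otimes E$ carry the induced connections, and real bundles are complexified when necessary. Balls are closed. Let $\gamma$ be a piecewise $C^1$ path from $x$ to $y$, with length $|\gamma|>0$ and parallel transport $P_\gamma$. The increment of a section $w$ along $\gamma$ is
\[
I_\gamma w=P_\gamma^{-1}w(y)-w(x).
\]
For $0<\rho\le1$ put
\[
|w|_{x,\rho}=\sup_{B(x,\rho)}|w|,\qquad[w]_{x,\rho}=\sup_{\gamma\subset B(x,\rho),\ |\gamma|\le\rho}\frac{|I_\gamma w|}{|\gamma|^\alpha},\qquad\omega(w;\rho)=\sup_x\,[w]_{x,\rho}.
\]
For an integer $k$ let $\|u\|_k=\sum_{j\le k}\sup|\nabla^ju|$, and let $\|u\|_{k+\alpha}=\|u\|_k+\omega(\nabla^ku;1)$. These norms define the Banach spaces $C^t$, $t\ge0$, and we put $C_b^\infty=\bigcap_tC^t$. The space $h^{k+\alpha}$ consists of those $u\in C^{k+\alpha}$ for which $\omega(\nabla^ku;\rho)\to0$ as $\rho\to0$.

The usual interpolation inequalities hold on every complete manifold, with constants independent of the geometry. Indeed, $|I_\gamma w|\le|\gamma|\sup_\gamma|\nabla w|$, and Taylor's formula along geodesics gives
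\[
\rho|\nabla w(x)|\le C\sup_\gamma\bigl(|I_\gamma w|+\rho|I_\gamma\nabla w|\bigr),
\]
where $\gamma$ runs over the geodesics from $x$ of length at most $\rho$. The standard induction with interior weights \cite[Lemma 6.32]{GT} uses only these two facts. It yields
\begin{align}
\rho^j|\nabla^ju(x)|&\le C\bigl(|u|_{x,\rho}+\rho^{N+\alpha}[\nabla^Nu]_{x,\rho}\bigr),&&0\le j\le N,\label{eq:int1}\\
\rho^j|\nabla^ju(x)|&\le C\bigl(\rho^\alpha[u]_{x,\rho}+\rho^{N+\alpha}[\nabla^Nu]_{x,\rho}\bigr),&&1\le j\le N,\label{eq:int2}
\end{align}
and the global inequality $\|u\|_{(1-\tau)t_0+\tau t_1}\le C\|u\|_{t_0}^{1-\tau}\|u\|_{t_1}^\tau$ for $0\le\tau\le1$. The latter implies the tame product estimate
\begin{equation}\label{eq:tame}
\|\nabla^{j_1}w_1\otimes\dots\otimes\nabla^{j_r}w_r\|_s\le C\sum_i\|w_i\|_{j_1+\dots+j_r+s}\prod_{l\ne i}\|w_l\|_0.
\end{equation}

\subsection{Manifolds of bounded curvature}
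Suppose that $|\Rm|,|R^E|\le K$, and fix $p\in M$. By Jacobi field comparison, $\exp_p$ is a local diffeomorphism on a ball in $T_pM\cong\RR^n$ whose radius $r_0$ depends only on $K$ and $n$. By the Gauss lemma, a path from $p$ of length $r<r_0$ lifts to a path from $0$ in $\{|x|\le r\}$.

Trivialize the pullbacks of $TM$ and $E$ by parallel transport along rays. A section $w$ then becomes a vector valued function $\tilde w$ on this ball. In this trivialization $d\exp_p=I+O(|x|^2)$. The connection forms are integrals of the curvature along rays, so they are $O(|x|)$. Hence
\begin{equation}\label{eq:gauge1}
|\del\tilde w-\widetilde{\nabla w}|\le C|x|\,|\tilde w|+C|x|^2|\widetilde{\nabla w}|.
\end{equation}
If $\gamma$ is the image of a path from $x$ to $x'$ in the ball of radius $\rho$, then
\begin{equation}\label{eq:gauge2}
|\tilde w(x')-\tilde w(x)-I_\gamma w|\le C\rho\,|\gamma|\sup_\gamma|w|,
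\end{equation}
and there is no error at all if the path is a ray from $0$. It is irrelevant here whether $\exp_p$ is injective.

\subsection{Admissible operators}\label{sec:admiss}
We take $g$ and $\nabla$ to be smooth, but only the bounds in \eqref{H} enter the estimates. The proof of Theorem \ref{thm:A} is unchanged if $g$ is locally $C^{s+m}$ and the connection is locally $C^{s+m-1}$.

Suppose that $(M,g)$ has bounded geometry and $L$ is admissible in the sense of \cite{BGIM}. Give $E$ the Levi-Civita connection, or a metric and connection patched together from its uniform trivializations. Short paths lie in uniform charts, so our norms are equivalent to those of \cite{BGIM}. The curvatures lie in $C^{k+m-2+\alpha'}\subset h^{s+m-2}$, and the coefficients $a_j$ lie in $C^{k+\alpha'}\subset h^s$. Admissibility places the eigenvalues of $\sigma$ in a fixed acute sector and bounds $\sigma^{-1}$ on unit covectors. Thus $L$ is $\theta$-elliptic for some $\theta<\pi/2$, and the last part of Theorem \ref{thm:A} applies.

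\section{Sectoriality of elliptic operators on H\"older spaces}\label{sec:proofA}

Put $N=k+m$ and $a=a_m$. We let $a$ act on the last $m$ covector slots of $T^*M^{\otimes N}\otimes E$. For $\lambda\in\Sigma_\theta$ and a section $u$ which is locally $C^{s+m}$, define
\[
U=\nabla^ku,\qquad V=\nabla^Nu,\qquad F=\lambda U-aV,\qquad Z=V-\Sym V,
\]
where $\Sym$ symmetrizes all $N$ covector slots. The main step is the following estimate, in which no derivative of the curvature occurs.

\begin{lemma}\label{lem:key}
Let $L$ be $\theta$-elliptic, and let $|\Rm|,|R^E|,|a|\le K$. For every $\delta>0$ there is $\Lambda\ge2$, depending only on $\delta,K,n,m,s,\theta,c$ and the rank of $E$, such that every path $\gamma$ from $p$ of length $r\le\Lambda^{-2}$ satisfies
\[
r^{-\alpha}|I_\gamma V|\le\delta[V]+\Lambda\calE,\qquad\calE=[F]+[Z]+[a]\,|V|+r^{1-\alpha}\bigl(|V|+|\nabla^{N-1}u|+|F|\bigr).
\]
Here $[\,\cdot\,]=[\,\cdot\,]_{p,\Lambda r}$ and $|\cdot|=|\cdot|_{p,\Lambda r}$ on the right.
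\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples, on varying manifolds, with $\Lambda\to\infty$. We suppress the index and pass to subsequences freely. Since $r^{-\alpha}|I_\gamma V|\le[V]$, we can normalize so that
\[
[V]=1,\qquad r^{-\alpha}|I_\gamma V|>\delta,\qquad\calE\to0.
\]
Choose unitary frames at $p$. We may assume that $a(p)\to a_\infty$. The symbol $\sigma_\infty(\xi)$ of $a_\infty$ has no eigenvalue in $\Sigma_\theta$ when $\xi\ne0$. Below, $o(1)$ means locally uniform convergence to zero in $y\in\RR^n$.

\emph{Step 1: the limit.} Put
\[
v(y)=r^{-\alpha}\bigl(\tilde V(ry)-\tilde V(0)\bigr),\qquad z(y)=\lambda r^{-\alpha}\bigl(\tilde U(ry)-\tilde U(0)\bigr).
\]
By \eqref{eq:gauge2}, $v$ converges locally uniformly to a function $v_\infty$ with $|v_\infty(y)|\le C|y|^\alpha$. Applying \eqref{eq:gauge2} to the lift of $\gamma$ shows that $v_\infty\not\equiv0$. Taking increments along rays gives
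\[
|v-\Sym v|\le[Z]\,|y|^\alpha,\qquad|z-a(p)v|\le C\bigl([F]+[a]\,|V|\bigr)|y|^\alpha.
\]
Thus $v_\infty$ is symmetric and $z\to a_\infty v_\infty$. Next let $W=\nabla^{N-1}u$. By \eqref{eq:gauge1}, the gradient of
\[
r^{-1-\alpha}\bigl(\tilde W(ry)-\tilde W(0)-ry\cdot\tilde V(0)\bigr)
\]
is $v+o(1)$. Hence $v_\infty$ is a gradient with respect to its first slot.

\emph{Step 2: $\lambda r^m$ is bounded.} From $\lambda U=F+aV$ we get $|\lambda|[U]\le C$ and $r^{1-\alpha}|\lambda||U|\to0$. Inequality \eqref{eq:int2}, applied to $U$ at a scale $\rho\le r$, gives
\begin{equation}\label{eq:mid}
|\lambda|\,\rho^{j-k-\alpha}|\nabla^ju|\le C(1+|\lambda|\rho^m)\quad\text{on }B(p,\Lambda r/2),\qquad k<j\le N.
\end{equation}
If $|\lambda|r^m\ge1$, take $j=N$ and $\rho=|\lambda|^{-1/m}$. Then $|V|\le C\rho^\alpha$ along $\gamma$, so $\delta\le C(\rho/r)^\alpha$. This proves the claim, and we may assume that $\lambda r^m\to\zeta\in\Sigma_\theta$.

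\emph{Step 3: the limit equation.} For $k<j\le N$ put $z_j(y)=\lambda r^{j-k-\alpha}\widetilde{\nabla^ju}(ry)$. These functions are bounded on $\{|y|\le\Lambda/2\}$, by \eqref{eq:mid} with $\rho=r$. By \eqref{eq:gauge1},
\[
\del z=z_{k+1}+o(1),\qquad\del z_j=z_{j+1}+o(1)\quad(k<j<N).
\]
Also $z_N=\lambda r^mv+z_N(0)$. In the sense of distributions we obtain
\begin{equation}\label{eq:limit}
\del^m(a_\infty v_\infty)=\zeta v_\infty+\text{constant}.
\end{equation}
Since $v_\infty$ is a symmetric gradient, its Fourier transform on $\{\xi\ne0\}$ has the form $\xi^{\otimes N}\otimes e$, where $e$ is a vector valued distribution. There \eqref{eq:limit} reads $(\sigma_\infty(\xi)-\zeta)e=0$, so $e=0$. Thus $v_\infty$ is a polynomial. The bound $|v_\infty|\le C|y|^\alpha$ forces $v_\infty\equiv0$, a contradiction.
\end{proof}

Now assume \eqref{H}, and let $f=(\lambda-L)u$. We claim that
\begin{equation}\label{eq:FZ}
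F=\nabla^kf+\sum_{j<N}b_j\nabla^ju,\qquad Z=\sum_{j<N}c_j\nabla^ju,\qquad b_j,c_j\in C^\alpha.
\end{equation}
The first formula comes from differentiating the equation $k$ times. For the second, note that transposing two adjacent slots of $V$ changes it by $\nabla^i(R*\nabla^{N-2-i}u)$, where $R$ is the curvature of $T^*M^{\otimes(N-2-i)}\otimes E$. At most $N-2$ derivatives fall on $R^E$. The tensor $\Rm$ occurs only when $i\le N-3$. This is precisely what \eqref{H} allows.

\begin{prop}\label{prop:apriori}
Assume \eqref{H}, let $L$ be $\theta$-elliptic, and let $\lambda\in\Sigma_\theta$. If $u$ is bounded and locally $C^{s+m}$, and $f=(\lambda-L)u\in C^s$, then $u\in C^{s+m}$ and
\[
|\lambda|\,\|u\|_s+\|u\|_{s+m}\le C\bigl(\|f\|_s+\|u\|_0\bigr).
\]
In particular \eqref{eq:res} holds with $\lambda_0=2C$.
\end{prop}

\begin{proof}
By \eqref{eq:FZ}, the error in Lemma \ref{lem:key} satisfies $\calE\le C\|f\|_s+C\sum_{j\le N}|\nabla^ju|_{p,\Lambda r}$. Fix $o\in M$ and put $d(x)=1-\mathrm{dist}(o,x)$. The quantities
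\[
\Theta=\sup_{d(x)>0}d(x)^{N+\alpha}[V]_{x,d(x)/2},\qquad\Xi=\sup_{d(x)>0}d(x)^N\sum_{j\le N}|\nabla^ju(x)|
\]
are finite. Consider a path $\gamma\subset B(x,d(x)/2)$ of length $r$ starting at $p$, so that $d(p)\ge d(x)/2$. If $r\le\Lambda^{-2}d(p)$, we apply Lemma \ref{lem:key}, noting that $\Lambda r\le d(p)/2$. Otherwise we use $|I_\gamma V|\le2\sup_\gamma|V|$. Together these give
\[
\Theta\le2^{N+1}\delta\,\Theta+C\Lambda^2\bigl(\|f\|_s+\Xi\bigr).
\]
By \eqref{eq:int1} with $\rho=\eta\,d(x)$ and $\eta\le1/2$, we also have $\Xi\le C\eta^\alpha\Theta+C_\eta\|u\|_0$. Take $\delta=2^{-N-2}$, and then take $\eta$ small. It follows that $\Theta+\Xi\le C(\|f\|_s+\|u\|_0)$. Since $o$ is arbitrary, this bounds $\|u\|_{s+m}$. The bound for $\lambda u=f+Lu$ follows.
\end{proof}

\begin{prop}\label{prop:onto}
Under \eqref{H}, every $\theta$-elliptic operator is sectorial of angle $\theta$ on $C^s$.
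\end{prop}

\begin{proof}
Only surjectivity remains. The set $\{\lambda\in\Sigma_\theta:|\lambda|\ge\lambda_0\}$ is path connected. By \eqref{eq:res} and the method of continuity, it suffices to treat one large negative $\lambda$.

We start with $\Delta$ acting on $C^t$, for $t=s,s+2,\dots,s+m-2$. The hypothesis \eqref{H} for the pair $(s,m)$ implies \eqref{H} for the pair $(t,2)$. Let $f\in C^t$ and $\tau\ge1$. Solve $(\tau+\Delta)u_i=f$ with zero boundary values on an exhaustion of $M$ by smooth compact domains. At an interior maximum of $|u_i|$,
\[
0\le\tfrac12\Delta|u_i|^2\le|f||u_i|-\tau|u_i|^2,
\]
so $|u_i|\le\|f\|_0$. By local Schauder theory, a subsequence converges to a bounded solution which is locally $C^{t+2}$. It lies in $C^{t+2}$ by Proposition \ref{prop:apriori}. Since $\Delta$ is $\theta'$-elliptic for every $\theta'>0$, we conclude that $\Delta$ is sectorial of every angle on these spaces.

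Next, $\tau+\Delta^{m/2}=\prod_j(\Delta-\mu_j)$, where the $\mu_j$ are the $(m/2)$-th roots of $-\tau$. They lie in $\Sigma_{\pi/m}$. Hence $\tau+\Delta^{m/2}:C^{s+m}\to C^s$ is bijective for large $\tau$.

Finally let $L_\vep=(1-\vep)L+\vep\Delta^{m/2}$, $0\le\vep\le1$. On unit covectors, the eigenvalues of its symbol are $(1-\vep)z+\vep$, where $z$ is an eigenvalue of $\sigma$. They remain in a compact subset of $\CC\setminus\Sigma_\theta$. Thus \eqref{eq:res} holds uniformly in $\vep$, and the method of continuity shows that $\tau+L$ is onto for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:onto} gives sufficiency, with the stated dependence of the constants.

\emph{Little H\"older spaces.} Under the stronger hypotheses, $a,b_j,c_j\in h^\alpha$, and $L$ maps $h^{s+m}$ to $h^s$. Let $f\in h^s$ and $u_\lambda=(\lambda-L)^{-1}f$. Then $\|u_\lambda\|_{s+m}\le C\|f\|_s$. Lemma \ref{lem:key} and \eqref{eq:FZ} give
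\[
\omega(\nabla^Nu_\lambda;r)\le C\delta\|f\|_s+\Lambda\,\eta(\Lambda r),\qquad r\le\Lambda^{-2},
\]
where $\eta$ is independent of $\lambda$ and $\delta$, and $\eta(\rho)\to0$ as $\rho\to0$. Hence $\omega(\nabla^Nu_\lambda;r)\to0$ as $r\to0$, uniformly in $\lambda$. In particular $u_\lambda\in h^{s+m}$. By \eqref{eq:res} and interpolation, $\|u_\lambda\|_N\to0$ as $\lambda\to-\infty$. The last two limits together imply $\|u_\lambda\|_{s+m}\to0$. Therefore $\lambda u_\lambda=f+Lu_\lambda\to f$ in $C^s$, and the domain is dense.

\emph{Necessity of ellipticity.} This is the classical test with oscillating sections, cf.\ \cite{Agmon}, and it uses no geometric hypothesis. Let $w\in C^s$ have compact support. Let $\psi$ be smooth and real, with $\frac12\le|d\psi|\le2$ near that support. As $\tau\to\infty$, the upper and lower limits of $\tau^{-s}\|e^{i\tau\psi}w\|_s$ are comparable to $\sup|w|$, with constants depending only on $s$. For smooth $w$ and $\zeta\in\Sigma_\theta\setminus\{0\}$, insert $u=e^{i\tau\psi}w$ and $\lambda=\tau^m\zeta$ in \eqref{eq:res}. Dividing by $\tau^{s+m}$ and letting $\tau\to\infty$ gives
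\[
\sup|w|\le C\sup|(\zeta-\sigma(d\psi))w|.
\]
Shrinking the support to a point, we obtain $|e|\le C|(\zeta-\sigma(x,\xi))e|$ for all unit $\xi$ and all $e\in E_x$. So $L$ is $\theta$-elliptic.
\end{proof}

\section{Necessity of the curvature hypothesis}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:B}]
One direction is Theorem \ref{thm:A}. Assume conversely that $L$ is sectorial on $C^{j+\alpha}$ for $0\le j\le k$. We have just seen that $L$ is then $\theta$-elliptic. To prove \eqref{H}, we show that the domain of $L$ is large.

For $t>1$ let $\calP(t)$ be the following statement. There is $C$ such that, for each $p\in M$, every $J\in E_p\oplus(T_p^*M\otimes E_p)$ equals $(u,\nabla u)(p)$ for some $u$ with $\|u\|_t\le C|J|$. To verify $\calP(t)$ it is enough to attain $J$ up to an error $|J|/2$, since one can then sum a geometric series.

\emph{Step 1: $\calP(m+\alpha)$ holds.} Fix a cutoff $\chi$ on the unit ball of $\RR^n$, equal to $1$ near $0$. For a unit vector $J=(e,e')$ put
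\[
\psi(y)=\chi(y)(e+y\cdot e'),\qquad\varphi=\psi+a(p)\del^m\psi.
\]
For small $r$, the formula $\tilde f(x)=\varphi(x/r)$ defines a section $f$ supported in $B(p,r)$. This is where the injectivity radius is used. We have $\|f\|_0\le C$ and $\|f\|_\alpha\le Cr^{-\alpha}$.

Let $u=(1+r^mL)^{-1}f$. By \eqref{eq:res}, $\|u\|_\alpha\le Cr^{-\alpha}$ and $\|u\|_{m+\alpha}\le Cr^{-m-\alpha}$. Hence $r^j|\nabla^ju|\le C$ for $1\le j\le m$ by \eqref{eq:int2}, and then also for $j=0$ by the equation.

We claim that $(u,r\nabla u)(p)-J\to0$ as $r\to0$, uniformly in $p$ and $J$. Take any sequence of data with $r\to0$. After passing to a subsequence, $a(p)\to a_\infty$ and $\psi\to\psi_\infty$. By \eqref{eq:gauge1} and \eqref{eq:gauge2}, we may also assume that $r^j\widetilde{\nabla^ju}(ry)$ converges locally uniformly to $\del^jw(y)$ for $0\le j\le m$. The limit $w$ is bounded, and $(1+a_\infty\del^m)(w-\psi_\infty)=0$. Since $1+\sigma_\infty(\xi)$ is invertible for all $\xi$, it follows that $w=\psi_\infty$. This proves the claim. Fixing one small $r$ gives $\calP(m+\alpha)$.

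\emph{Step 2: $\calP(s+m)$ holds.} Let $1\le j\le k$ and assume $\calP(j-1+m+\alpha)$. Then $\calP(j+\alpha)$ holds, so a unit vector $J$ is attained by some $f$ with $\|f\|_{j+\alpha}\le C$. Let $u=(\lambda-L)^{-1}f$. By \eqref{eq:res} and interpolation,
\[
\|\lambda u-f\|_1=\|Lu\|_1\le C\|u\|_{j+m}\le C|\lambda|^{-\alpha/m}.
\]
For a fixed large negative $\lambda$, the sections $\lambda u$ verify $\calP(j+m+\alpha)$.

\emph{Step 3: the curvature.} Let $T$ be a smooth bundle map and let $t=l+\alpha$. Suppose that every unit vector in its source is the value of a section $w$ with $\|w\|_t+\|Tw\|_t\le C$. Then $T\in C^t$. Indeed, the identity
\[
(\nabla^iT)w=\nabla^i(Tw)-\sum_{j<i}\nabla^jT*\nabla^{i-j}w
\]
bounds $\nabla^iT$ inductively for $i\le l$, and it bounds $T'w$ in $C^\alpha$, where $T'=\nabla^lT$. For a path $\gamma$ from $p$,
\[
|(I_\gamma T')w(p)|\le|I_\gamma(T'w)|+\|T'\|_0|I_\gamma w|\le C|\gamma|^\alpha,
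\]
and $w(p)$ is an arbitrary unit vector.

Now let $u$ be the sections provided by $\calP(s+m)$. Since $R^Eu$ is the antisymmetric part of $\nabla^2u$, we can take $T=R^E$, $w=u$ and $t=s+m-2$. If $k+m\ge3$, we can also take $T$ to be the curvature of $T^*M\otimes E$, with $w=\nabla u$ and $t=s+m-3$. This proves \eqref{H}.
\end{proof}

\begin{prop}\label{prop:cusp}
There is a line bundle over a complete hyperbolic surface such that $R^E$ is bounded and $R^E\notin C^\alpha$, while $\Delta$ is sectorial of every angle on $C^\alpha$.
\end{prop}

\begin{proof}
Take $M=\RR\times S^1$ with $g=dt^2+e^{-2t}d\vartheta^2$, and let $(E,\nabla^0)$ be the flat line bundle with holonomy $-1$. Put $\nabla=\nabla^0+iA$, where $A=\chi(t)e^{-2t}\sin(e^t)\,d\vartheta$ and $\chi$ is a cutoff equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $A\in C^1$ and $|\nabla^2A|\le Ce^t$. For large $t$, the curvature is $i(\cos e^t+O(e^{-t}))$ times the area form, so it is not uniformly continuous.

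Transport around the circles gives $|u|\le\pi e^{-t}\sup|\nabla^0u|$. Hence multiplication by $\nabla A$ is bounded on $C^1$. It follows that $\nabla$ and $\nabla^0$ define the same spaces $C^\alpha$ and $C^{2+\alpha}$. Since $\dv A=0$, we have $\Delta=(\nabla^0)^*\nabla^0+A*\nabla^0+|A|^2$. Theorem \ref{thm:A}, applied with the connection $\nabla^0$, completes the proof.
\end{proof}

\section{Applications}\label{sec:flows}

We now prove Theorem \ref{thm:C}. Equation \eqref{eq:flow} is invariant under the scaling $g(t)\mapsto\rho^2g(\rho^{-m}t)$. We call a metric \emph{regular} if it is complete and $\Rm\in C_b^\infty$. We call a smooth solution on $M\times[0,T]$ \emph{regular} if it is complete and each $\nabla^j\Rm$ is bounded on $M\times[0,T]$.

We use three standard facts.
\begin{enumerate}
\item Bounds on $\nabla^i\Rm$ for $i\le l$ give $C^l$ bounds for $\exp_p^*g$ on a ball of definite radius \cite{Eichhorn}.
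\item Bounds on $\nabla^i\del_tg$ for $i\le l$ propagate $C^l$ bounds for $g(t)$ in time, relative to a fixed metric or chart; see the proof of \cite[Lemma 2.4]{Ham95}. Thus for a regular solution, $g(t)$ and $\del_tg$ are bounded in every $C^l$ norm of $g(0)$.
\item Consider a bounded solution $u$ of a linear system $\del_tu+\sum_{|\beta|\le m}a_\beta\del^\beta u=f$ on a Euclidean cylinder. Suppose that the system is uniformly parabolic in the sense of Petrovskii: the eigenvalues of its symbol have real part at least $c|\xi|^m$. If the leading coefficients are Lipschitz, and the other coefficients and $f$ are bounded, then the $L^p$ estimate with large $p$ bounds $\del^{m-1}u$ on a smaller cylinder. If the coefficients and $f$ are parabolically H\"older continuous, the Schauder estimate gives H\"older bounds for $\del^mu$ and $\del_tu$. These estimates hold up to the initial time if the initial value is bounded in $C^m$, respectively $C^{m+\alpha}$. See \cite{Sol} and \cite[Chapter VII]{LSU}.
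\end{enumerate}

\subsection{Derivative estimates}
Estimates of the type (i) below were obtained by blowup in \cite{Streets} for fourth order flows and in \cite{Lopez} for the obstruction flow. We need a localized argument, which also reaches the initial time.

\begin{lemma}\label{lem:deriv}
Let $g(t)$, $0\le t\le T\le1$, be a smooth solution of \eqref{eq:flow}, complete at each time, with $|\Rm|\le1$. Let $o\in M$ and $j\ge0$.
\begin{itemize}
\item[(i)] We have $|\nabla^j\Rm|(o,t)\le C_jt^{-(j+2)/m}$.
\item[(ii)] If $|\nabla^i\Rm|\le B$ on $B_{g(0)}(o,1)\times\{0\}$ for $i\le j+2m+2$, then $|\nabla^j\Rm|(o,t)\le C_j(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The variation formula for the curvature and the second Bianchi identity, used as in \cite[\S7]{Ham82}, give
\begin{equation}\label{eq:curv}
\begin{aligned}
\del_t\nabla^i\Rm&=-\Delta^q\nabla^i\Rm+\kappa_1\,g*\nabla^2\Delta^{q-1}\nabla^iS+\calQ_{i+m+2},\\
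\del_t\nabla^iS&=-(1+2(n-1)\kappa_1)\Delta^q\nabla^iS+\calQ_{i+m+2}.
\end{aligned}
\end{equation}
The $\kappa_2$ term of \eqref{eq:flow} is a Lie derivative of $g$, so it contributes only to $\calQ_{i+m+2}$. The system \eqref{eq:curv} for the pair $(\nabla^i\Rm,\nabla^iS)$ is triangular, hence parabolic in the sense of Petrovskii. The terms $\calQ_{i+m+2}$ contain at most $i+m-2$ derivatives of the curvature.

Let $\nu=j+2m$, and put
\[
f=\sum_{i=0}^\nu|\nabla^i\Rm|^{1/(i+2)},\qquad\rho(x,t)=r(t)-d_{g(t)}(o,x),
\]
where $r(t)=t^{1/m}$ in case (i) and $r(t)=1$ in case (ii). The set $\{\rho\ge0\}\subset M\times[0,T]$ is compact. Indeed, for $t$ near a given $t_0$ we have $g(t)\ge\frac12g(t_0)$ on the compact ball $B_{g(t_0)}(o,2)$, which therefore contains $B_{g(t)}(o,1)$. Let $A$ be the maximum of $\rho f$, attained at $(x_1,t_1)$. It suffices to bound $A$. We may assume that $A\ge4$, and in case (ii) that $A^2\ge B$.

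Where $\rho>0$ we have $|\del_tg|\le Cf^m\le CA^m\rho^{-m}$. Along a minimizing $g(t)$-geodesic from $o$ to $x$, the function $\rho$ decreases at unit rate. The integral of $\rho^{-m}$ along it is therefore at most $\rho(x,t)^{1-m}$. Since also $|r'|\le\rho^{1-m}$, the first variation of length shows that the locally Lipschitz function $\rho$ satisfies
\[
|\del_t(\rho^m)|\le CA^m\quad\text{for almost every $t$ at which }\rho>0.
\]
Put $\rho_1=\rho(x_1,t_1)\le1$ and $f_1=A/\rho_1\ge A$. We conclude that, for a small universal $c$, we have $\rho\ge\rho_1/2$ and hence $f\le2f_1$ on
\[
B_{g(t_1)}(x_1,f_1^{-1})\times\bigl([t_1-cf_1^{-m},t_1]\cap[0,T]\bigr).
\]
This cylinder can meet $\{t=0\}$ only in case (ii), and then its base lies in $B_{g(0)}(o,1)$.

Rescale so that $f_1=1$. On the cylinder we now have $f\le2$ and $|\Rm|\le A^{-2}$. If it meets $\{t=0\}$, then $|\nabla^i\Rm|\le1$ there for $i\le\nu+2$. Pull back by the exponential map of $g(t_1)$ at $x_1$. By facts (1) and (2), $g(t)$ and $\del_tg$ are bounded in $C^{\nu-m+2}$ on a ball of definite radius. Take $i=\nu-m+2$ in \eqref{eq:curv}. The solution and the terms $\calQ_{i+m+2}$ are bounded, so fact (3) bounds $\nabla^{\nu+1}\Rm$ at time $t_1$ on a ball of definite radius about $x_1$. Interpolating this bound with $|\Rm|\le A^{-2}$ by \eqref{eq:int1}, we find $1=f(x_1,t_1)\le CA^{-\eta}$ for some $\eta>0$ depending only on $\nu$. So $A$ is bounded.
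\end{proof}

\subsection{Linear and quadratic estimates}

\begin{lemma}\label{lem:maxreg}
Let $\gbar$ be regular. Let $L$ act on a tensor bundle, have $C_b^\infty$ coefficients, and be $\theta$-elliptic with $\theta<\pi/2$. Let $0<s<\beta\le s+m$ be nonintegers, and put $\mu=(s+m-\beta)/m$. For $T\le1$ and $f:(0,T]\to C^0$ continuous, the solution of $\del_th+Lh=f$, $h(0)=h_0$, satisfies
\[
\sup_{0<t\le T}\bigl(\|h(t)\|_s+t^\mu\|h(t)\|_{s+m}\bigr)\le C\Bigl(\|h_0\|_\beta+\sup_{0<t\le T}t^\mu\|f(t)\|_s\Bigr)
\]
whenever the right side is finite. The constant depends on $\gbar$ only through bounds for the derivatives of its curvature.
\end{lemma}

This is maximal regularity in the sense of Da Prato and Grisvard \cite{DPG}. Solutions are understood as classical solutions in $C^{s'}$ for $0<s'<s$. They are unique and are given by Duhamel's formula \cite[\S4.1]{Lunardi}.

\begin{proof}
Theorem \ref{thm:A} applies at every noninteger order. It gives $\|e^{-tL}w\|_{s+jm}\le Ct^{-j}\|w\|_s$, and by interpolation
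\[
\|e^{-tL}w\|_{s''}\le Ct^{-(s''-s)/m}\|w\|_s\qquad(s''\ge s).
\]
The same holds with $\beta$ in place of $s$. This takes care of $e^{-tL}h_0$ and of the $C^s$ norm of $\int_0^te^{-\tau L}f(t-\tau)\,d\tau$. It also bounds the part $\tau>t/2$ of this integral in $C^{s+m}$, since $\mu<1$.

For $\tau<t/2$, write $s=k+\alpha$ and $M_t=\sup_{[t/2,t]}\|f\|_s$, and fix $0<\eta<\min(\alpha,1-\alpha)$. The integrand has norm at most $CM_t\tau^{-1\mp\eta/m}$ in $C^{s+m\pm\eta}$. The lower sign bounds the $C^{k+m}$ norm of the integral. The increment of its top derivative along a path of length $r\le1$ is at most
\[
CM_t\int_0^\infty\min\bigl(r^{\alpha-\eta}\tau^{\eta/m},\,r^{\alpha+\eta}\tau^{-\eta/m}\bigr)\frac{d\tau}\tau=C'M_tr^\alpha.\qedhere
\]
\end{proof}

We use the DeTurck gauge of \cite{BH1}. Given a regular background $\gbar$, let
\[
Y^l=g^{ij}(\Gamma^l_{ij}-\bar\Gamma^l_{ij}),\qquad W(g)=\Delta_g^{q-1}Y-\tfrac{\kappa_2}2\nabla\Delta_g^{q-2}S,\qquad\Phi(g)=\calF(g)+\calL_{W(g)}g.
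\]
For a metric $g$ we also define the linear operators
\begin{gather*}
w_g(h)=\Delta^{q-1}\bigl(\dv h-\tfrac12\nabla\tr h\bigr)-\tfrac{\kappa_2}2\nabla\Delta^{q-2}(DS_gh),\\
L_gh=-D\calF_gh-\calL_{w_g(h)}g,\qquad L'_gX=-w_g(\calL_Xg).
\end{gather*}
Up to lower order terms,
\[
-2D\Ric_gh=-\Delta h-\calL_{\dv h-\frac12\nabla\tr h}\,g,\qquad DS_gh=\Delta\tr h+\dv\dv h.
\]
Hence on unit covectors $L_g$ has the symbol
\[
h\mapsto h+2\kappa_1\bigl(\tr h-h(\xi,\xi)\bigr)g,
\]
whose eigenvalues are $1$ and $1+2(n-1)\kappa_1$. The operator $-D\Phi_{\gbar}$ has the same symbol as $L_{\gbar}$. Since $DS_g(\calL_Xg)=X(S)$, the operator $L'_g$ equals $\Delta^q$ up to lower order terms. Lemma \ref{lem:maxreg} thus applies to all of these operators when $g$ is regular.

Both $\calF(\gbar+h)$ and $\Phi(\gbar+h)$ are sums of terms $B(h)*\bar\nabla^{j_1}h*\dots*\bar\nabla^{j_r}h$ with $\sum j_i\le m$. Here $B$ is a polynomial in $(\gbar+h)^{\pm1}$ and the curvature of $\gbar$ and its derivatives. Let $\calN(h)$ be the remainder in the first order Taylor expansion of either map at $h=0$. Taylor's formula and \eqref{eq:tame} give, for $\|h\|_0,\|h'\|_0\le\frac12$,
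\begin{equation}\label{eq:quad}
\|\calN(h)-\calN(h')\|_s\le C(\|h\|_0+\|h'\|_0)\|h-h'\|_{s+m}+C(\|h\|_{s+m}+\|h'\|_{s+m})\|h-h'\|_0.
\end{equation}

\subsection{Regular solutions}
To prove uniqueness we fix the gauge in the linearized equation only. The idea of treating the remainder by a tame estimate goes back to \cite{Ham82}.

\begin{prop}\label{prop:uniq}
Two regular solutions with the same initial metric coincide.
\end{prop}

\begin{proof}
It suffices to prove this on a short interval $[0,T]$. Call the solutions $g$ and $g+h$, and measure norms with $g(0)$. Then $\|h(t)\|_j\le C_jt$, and $\del_th=D\calF_gh+\calN(h)$, where the expansion is taken at $g(t)$.

The operators $L_{g(t)}$ and $L'_{g(t)}$ differ from their initial values by $O(t)$ in $\calL(C^{s+m},C^s)$. By a Neumann series, Lemma \ref{lem:maxreg} with $\mu=0$ holds for these time-dependent operators if $T$ is small. So there is a vector field $X$, bounded in $C^{m+5/4}$, with
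\[
\del_tX+L'_gX=w_g(h),\qquad X(0)=0.
\]
Put $\hat h=h+\calL_Xg$. Then $\del_tX=w_g(\hat h)$. Diffeomorphism invariance gives $\calL_X\calF(g)=D\calF_g(\calL_Xg)$, and therefore
\[
\del_t\hat h=D\calF_gh+\calN(h)+\calL_{w_g(\hat h)}g+D\calF_g(\calL_Xg)=-L_g\hat h+\calN(h).
\]
By Lemma \ref{lem:maxreg} and \eqref{eq:quad},
\[
\sup\|\hat h\|_{m+1/4}\le C\sup\|h\|_0\|h\|_{m+1/4}\le CT\sup\|h\|_0.
\]
Moreover $\sup\|X\|_1\le CT\sup\|\hat h\|_m$. Hence $\sup\|h\|_0\le CT\sup\|h\|_0$, and $h=0$ if $T$ is small.
\end{proof}

The next proposition solves the gauged equation in a norm which sees only one derivative of the initial metric; compare \cite{KL} for the Ricci flow.

\begin{prop}\label{prop:exist}
Given constants $B_j$, there are $\vep_0>0$ and constants $C,C_j$ with the following property. Let $\vep\le\vep_0$, and let $\gbar$ be complete with $\|\Rm(\gbar)\|_j\le B_j\vep$ for all $j$. Let $h_0\in C_b^\infty$ satisfy $\|h_0\|_1\le B_0\vep$, where all norms refer to $\gbar$. Then there is a regular solution on $[0,1]$ with $g(0)=\gbar+h_0$, and
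\[
|\nabla^j\Rm|\le C_j\vep\quad\text{at }t=1.
\]
If $g'$ is the solution corresponding to another such $h_0'$, then
\begin{equation}\label{eq:stab}
|d_{g(t)}(x,y)-d_{g'(t)}(x,y)|\le C\|h_0-h_0'\|_1\bigl(1+d_{\gbar}(x,y)\bigr),\qquad0\le t\le1.
\end{equation}
\end{prop}

\begin{proof}
For $\hat g=\gbar+h$, the equation $\del_t\hat g=\Phi(\hat g)$ reads
\[
\del_th-D\Phi_{\gbar}h=\Phi(\gbar)+\calN(h),
\]
and $\|\Phi(\gbar)\|_j\le C_j\vep$. Take $s=1/4$ and $\beta=1/2$ in Lemma \ref{lem:maxreg}, so that $\mu=1-\frac1{4m}$. On continuous maps $h:(0,1]\to C^0$ define the norm
\[
\|h\|_*=\sup_{0<t\le1}\bigl(\|h(t)\|_{1/4}+t^\mu\|h(t)\|_{m+1/4}\bigr).
\]
By \eqref{eq:quad}, for small $\vep$ the Picard iteration is a contraction on a ball $\|h\|_*\le C\vep$. Its fixed point satisfies $\|h-h'\|_*\le C\|h_0-h_0'\|_1$.

Apply Lemma \ref{lem:maxreg} with $\mu=0$ to the same iterates $h^{(i)}$, starting from $h^{(0)}=0$. This gives
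\[
\sup_t\|h^{(i+1)}\|_{m+1/4}\le C(\|h_0\|_{m+1/4}+\vep)+C\vep\sup_t\|h^{(i)}\|_{m+1/4}.
\]
So $h$ is bounded in $C^{m+1/4}$ up to $t=0$, and $\del_th$ is bounded in $C^{1/4}$. By interpolation, the derivatives of $h$ of order at most $m$ are also H\"older continuous in time. The equation is quasilinear, and it is parabolic because $\|h\|_0$ is small. Pull it back by the exponential maps of $\gbar$ and apply the Schauder estimate repeatedly. This shows that $h$ is smooth, with all derivatives bounded on $M\times[0,1]$. On $M\times[\frac12,1]$ these bounds are universal, since $\|h\|_*\le C$. There $h$ solves the linear equation
\[
\del_th-\Bigl(\int_0^1D\Phi_{\gbar+\tau h}\,d\tau\Bigr)h=\Phi(\gbar),
\]
whose coefficients have universally bounded derivatives. Hence $\|h(1)\|_j\le C_j\vep$, and the curvature of $\hat g(1)$ satisfies the required bounds.

Let $\phi_t$ be the flow of $-W(\hat g(t))$. Then $g(t)=\phi_t^*\hat g(t)$ is the desired regular solution. Finally, \eqref{eq:tame} gives
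\[
\|W(\hat g)\|_1\le Ct^{-\mu},\qquad\|W(\hat g)-W(\hat g')\|_0\le Ct^{-\mu}\|h-h'\|_*.
\]
Since $t^{-\mu}$ is integrable, Gronwall's inequality yields $d_{\gbar}(\phi_t(x),\phi_t'(x))\le C\|h-h'\|_*$ and $d_{\gbar}(\phi_t(x),x)\le C$. Now \eqref{eq:stab} follows from $d_{g(t)}(x,y)=d_{\hat g(t)}(\phi_t(x),\phi_t(y))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Shi's theorem \cite{Shi} states that a complete metric with $|\Rm|\le K$ has a smooth complete Ricci flow on $[0,c(n)/K]$, with $|\nabla^j\Rm|\le C(n,j)Kt^{-j/2}$. If $|\Rm(g_0)|\le\vep\le c(n)$, let $\gbar$ be the metric of this flow at time $1$. Integrating the evolution equations of the metric and the connection gives
\begin{equation}\label{eq:bar}
\|\Rm(\gbar)\|_j\le B_j\vep,\qquad\|g_0-\gbar\|_1\le B_0\vep,
\end{equation}
where the norms refer to $\gbar$ and $B_j=B_j(n)$. This fixes the constants in Proposition \ref{prop:exist}. If $g_0$ is regular, its Ricci flow is regular by Lemma \ref{lem:deriv}(ii), and so $g_0-\gbar\in C_b^\infty$.

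\emph{Step 1: regular initial metrics.} Let $g_0$ be regular with $|\Rm|\le K$, and put $T=cK^{-m/2}$ with $c$ small. Given $0<t_1\le T$, rescale so that $t_1=1$. The curvature is then at most $\vep=Kt_1^{2/m}$. Apply Proposition \ref{prop:exist} with the background \eqref{eq:bar}, and scale back. We obtain a regular solution on $[0,t_1]$ with
\[
|\nabla^j\Rm|\le C_jKt_1^{-j/m}\quad\text{at time }t_1.
\]
The background depends on $t_1$. However, by Proposition \ref{prop:uniq}, all of these solutions are restrictions of the one on $[0,T]$. That solution therefore satisfies the curvature estimates in \eqref{eq:shi} at every time. They give $|\del_tg|\le CKt^{-1+2/m}$, which implies the first part of \eqref{eq:shi} after decreasing $c$.

\emph{Step 2: approximation.} Let $\gbar$ be as in \eqref{eq:bar}, with $\vep$ small. Let $g_*$ be a smooth metric with $|\Rm(g_*)|\le\vep$ and $\|g_*-\gbar\|_1\le2B_0\vep$. There is a smooth proper function on $M$ whose $\gbar$-gradient and Hessian are bounded by $C(n)$ \cite[Proposition 26.49]{RF3}. It yields compactly supported cutoffs $0\le\chi_i\le1$, equal to $1$ on an exhausting sequence of open sets, with $\|\chi_i\|_2\le C$. The metrics
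\[
g_*^i=\gbar+\chi_i(g_*-\gbar)
\]
are regular, and we claim that $|\Rm(g_*^i)|\le C\vep$. Indeed, with all indices lowered,
\[
\Rm(\gbar+h)=\ell(\bar\nabla^2h)+\Rm(\gbar)*(\gbar+h)+(\gbar+h)^{-1}*\bar\nabla h*\bar\nabla h,
\]
where $\ell$ is linear with constant coefficients. For $h=g_*-\gbar$ this shows that $\ell(\bar\nabla^2h)=O(\vep)$. The same then holds for $\chi_ih$, which proves the claim.

By Step 1, the metrics $g_*^i$ have regular solutions $g^i(t)$ on $[0,1]$, satisfying \eqref{eq:shi} with $K=C\vep$. By Lemma \ref{lem:deriv}(ii), the derivatives of their curvatures are bounded on compact subsets of $M\times[0,1]$, uniformly in $i$. So a subsequence converges in $C^\infty_{\mathrm{loc}}(M\times[0,1])$ to a solution which starts at $g_*$ and satisfies the same estimates. The distance functions also converge, because all these metrics are uniformly equivalent to $\gbar$. If $g_*$ is regular, then so is the limit, again by Lemma \ref{lem:deriv}(ii).

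After rescaling $g_0$ so that $K$ is a fixed small $\vep$, the choice $g_*=g_0$ proves the existence statement.

\emph{Step 3: uniqueness.} Let $g$ and $g'$ be complete solutions of bounded curvature starting at $g_0$. It suffices to show that they agree for a short time. Rescale so that they are defined on $[0,2]$ and have $|\Rm|\le\vep$, and choose $\gbar$ as in \eqref{eq:bar}.

By Lemma \ref{lem:deriv}(i), both solutions are regular on $[\tau,2]$ for every $\tau>0$. Interpolating between $|\Rm|\le1$ and the estimate (i) of order $4m$ gives $|\nabla^j\Rm|\le Ct^{-(j+1/2)/m}$ for $j\le m-1$ and $t\le1$. Consequently
\[
|\del_tg|+|\nabla\del_tg|\le Ct^{-1+1/(2m)}.
\]
This is integrable, so $g(\tau)\to g_0$ in $C^1(\gbar)$ as $\tau\to0$. The same holds for $g'$.

For small $\tau$, apply Step 2 to $g_*=g(\tau)$ and to $g_*=g'(\tau)$, using the same cutoffs. By Proposition \ref{prop:uniq}, the limits are $g(\tau+t)$ and $g'(\tau+t)$. By the same proposition, the approximating solutions are those of Proposition \ref{prop:exist} for the background $\gbar$, with $C\vep$ in place of $\vep$. Passing to the limit in \eqref{eq:stab}, we obtain
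\[
|d_{g(\tau+t)}(x,y)-d_{g'(\tau+t)}(x,y)|\le C\|g(\tau)-g'(\tau)\|_1\bigl(1+d_{\gbar}(x,y)\bigr),\qquad0\le t\le1.
\]
Let $\tau\to0$. Then $g(t)$ and $g'(t)$ have the same distance function, so they are equal. \qed

\subsection{The ambient obstruction flow}
Let $n\ge4$ be even, and let $\mathcal O_n$ be the obstruction tensor of Fefferman and Graham \cite{FG}, normalized as in \cite{BH1}. The flow studied in \cite{BH1,BGIM} is
\begin{equation}\label{eq:aof}
\del_tg=\mathcal O_n(g)+c_n(-1)^{n/2}\bigl((-\Delta)^{n/2-1}S\bigr)g,\qquad c_n=\frac1{2^{n/2-1}(\frac n2-2)!\,(n-2)(n-1)}.
\end{equation}
By \cite[Theorem 3.8]{FG} (see also \cite[\S2]{Lopez}), its right side equals
\[
(n-1)c_n\Bigl(-2\Delta^{n/2-1}\Ric-\tfrac{n-2}{n-1}\nabla^2\Delta^{n/2-2}S+\calQ_n\Bigr).
\]
Up to the positive factor in front, this is \eqref{eq:flow} with $m=n$ and $\kappa_1=0$. Theorem \ref{thm:C} therefore gives the following.

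\begin{theorem}
Let $(M^n,g_0)$ be smooth and complete, with $n\ge4$ even and $|\Rm|\le K$. Then \eqref{eq:aof} has a smooth solution on $M\times[0,c(n)K^{-n/2}]$ which starts at $g_0$ and satisfies $|\nabla^j\Rm|\le C(n,j)Kt^{-j/n}$ for all $j\ge0$. It is complete, and it is unique among complete solutions of bounded curvature.
\end{theorem}

\end{document}
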